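\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\PI{\mathrm{P}_{\mathrm I}}
\def\M{\mathsf{M}}
\def\ve{\varepsilon}

\title[A sharp pole-free region for the tritronqu\'ees]{A sharp pole-free region for the tritronqu\'ee solutions of $P_I$ and analysis of the tronqu\'ee family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every pole of the tritronqu\'ee solution $y_t$ of $\PI$ satisfies
$e^{2u}\ge 120\pi v$ and $e^{2v}\ge 120\pi u$, where $-(u+iv)$ is the Boutroux variable of the pole. The inequalities have no error term and hold from the first pole on, and the constant $120\pi$ is best possible. The resulting pole-free region contains the closed sector of the Dubrovin conjecture, a logarithmic collar along each of its edges, and the disk $|z|\le 2.33$. We obtain an equally sharp bound for all tronqu\'ee solutions. We also extend the Dubrovin conjecture to a complex family of tronqu\'ees joining two tritronqu\'ees. No step is computer-assisted.
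\end{abstract}
\maketitle

\section{Introduction and Main results}

The tritronqu\'ee solutions of the first Painlev\'e equation describe the focusing NLS equation near a point of gradient catastrophe. This led Dubrovin, Grava and Klein \cite{DGK} to conjecture that they have no poles in a sector of opening $8\pi/5$. Joshi and Kitaev \cite{JK} had treated the bisector of this sector, and Masoero \cite{Mas} recast the question as a spectral problem for the cubic oscillator. Costin, Huang and Tanveer \cite{CHT} proved the conjecture, showing that there are no poles in the closed sector or in the disk $|z|<1.85$. Adali and Tanveer \cite{AT} then located the pole nearest to the origin, at $|z|\approx2.38417$. Both proofs rest on approximate solutions with rigorous numerical error bounds. Beyond the edges of the sector, the first array of poles is known asymptotically \cite{CC,CCH}, that is, for $|z|$ larger than an unspecified constant.

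Here we give one explicit inequality which holds for all the poles and is asymptotically an equality along the first array.

\centerline{*}

The equation $\PI$ is
\begin{equation}\label{p1}
y''=6y^2+z .
\end{equation}
Its solutions are meromorphic, with $y=(z-z_0)^{-2}+O((z-z_0)^2)$ at each pole $z_0$. We use the normalization of \cite{CC,CHT}: for $-\pi<\arg z\le\pi$ put
\begin{equation}\label{bout}
x=\frac{e^{i\pi/4}}{30}(24z)^{5/4},\qquad
y(z)=i\sqrt{\frac z6}\Big(1-\frac4{25x^2}+h(x)\Big).
\end{equation}
Then
\begin{equation}\label{heq}
h''+\frac{h'}x-h=\frac{h^2}2+\frac{\beta}{x^4},\qquad \beta=\frac{392}{625}.
\end{equation}
The half-plane $|\arg x|\le\pi/2$ corresponds to the closed sector
$$\Sigma=\{0\}\cup\{z\ne0:\ -3\pi/5\le\arg z\le\pi/5\}.$$

{\em Tronqu\'ees and tritronqu\'ees.} We call a solution a tronqu\'ee if $h(x)\to0$ as $x\to\infty$ in $|\arg x|\le\pi/2$. The following facts are known, see \cite[Theorems 2 and 7, Proposition 3]{CCH} and \cite{Kap}. Each tronqu\'ee has constants $C_\pm$ such that
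\begin{equation}\label{Cpm}
x^{1/2}e^{x}h(x)\to C_\pm\quad(x\to\pm i\infty),\qquad C_--C_+=S:=i\sqrt{\frac6{5\pi}} .
\end{equation}
For each $C\in\CC$ there is exactly one tronqu\'ee with $C_+=C$. The tritronqu\'ee $y_t$ is the one with $C_+=0$, $C_-=S$. The other tronqu\'ee families and the other four tritronqu\'ees are obtained from these by the symmetry $y\mapsto\omega^{2}y(\omega z)$, where $\omega=e^{2\pi i/5}$.

In the sector $-\pi<\arg z<-3\pi/5$ we write $x=-(u+iv)$, so that $u,v>0$. Our main result is

\begin{Theorem}\label{T1}
The tritronqu\'ee $y_t$ is analytic in $\CC\setminus\mathcal P$, where
\begin{equation}\label{Pset}
\mathcal P=\Big\{z:\ -\pi<\arg z<-\tfrac{3\pi}5,\ \ u,v\ge1,\ \ e^{2u}\ge120\pi v,\ \ e^{2v}\ge120\pi u\Big\}.
\end{equation}
The constant $120\pi$ is optimal: $y_t$ has a sequence of poles along which $e^{2u}/v\to120\pi$, and another along which $e^{2v}/u\to120\pi$.
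\end{Theorem}

\begin{Corollary}\label{C1}
The region $\CC\setminus\mathcal P$ contains the closed sector $-3\pi/5\le\arg z\le\pi$ and the disk $|z|\le2.33$. In particular, Theorem \ref{T1} implies the main theorem of \cite{CHT} and the Dubrovin conjecture.
\end{Corollary}

Both the sharp bound and the absence of poles in a full sector extend to tronqu\'ees.

\begin{Theorem}\label{T2}
Let $y$ be a tronqu\'ee with constants $C_\pm$.

(i) For either choice of sign, $h$ is analytic at every point where
$$|\arg x|\le\tfrac{3\pi}4,\qquad \pm\Im x>3,\qquad \eta:=\frac{|C_\pm|\,e^{-\Re x}}{|\Im x|^{1/2}}<12,$$
and at such points
$$|h(x)|\le\frac{0.65}{|\Im x|^4}+\frac{\eta}{(1-\eta/12)^2}.$$
If $C_\pm\ne0$, the condition $\eta<12$ cannot be relaxed to $\eta<12+\delta$ for any $\delta>0$.

(ii) If $|C_+|\le|S|$ and $|C_-|\le|S|$, then $y$ has no poles in the closed sector $\Sigma$.
\end{Theorem}

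The parameters in (ii) fill a lens. It contains the segment $C_+=-\alpha S$, $0\le\alpha\le1$. The endpoints of this segment are tritronqu\'ees, and its midpoint is a tronqu\'ee for which $h$ is real on $\RR^+$. By reflection symmetry, the case $\alpha=0$ is the Dubrovin conjecture.

\subsection{Strategy of the proof}
We use one argument for $|\Im x|>3$ and a different one for the rest of the plane.

In \S\ref{S2} and \S\ref{S3} we expand $h$ in powers of $C_\pm$ and estimate each term along horizontal lines. We show that the expansion is majorized term by term by that of $\eta/(1-\eta/12)^2$. On each such line the latter function solves $h''=h+h^2/2$. The majorization has no loss because the variable coefficients of \eqref{heq} produce corrections whose total has a favorable sign. This is the content of Lemma \ref{key}.

In \S\ref{S4}--\S\ref{S6} we use the fact that a pole of $y_t$ produces a cubic potential which solves two eigenvalue problems at once. Integrating the eigenfunctions along lines through a critical point of the potential confines the critical value to certain half-planes. In the Dubrovin sector these half-planes have no common point. Other lines exclude a disk about the origin, and this disk is large enough to meet the region covered by the first argument. The pieces are assembled in \S\ref{S7}.

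\begin{Note}
(i) The function $\eta/(1-\eta/12)^2$, and the asymptotic position of the first array of poles, are due to O.~Costin and R.~D.~Costin \cite{Co,CC}; see also \cite{CCH}. The idea of locating poles through the convergence of the expansion in $C$ goes back to \cite{Co}. What is new in Theorems \ref{T1} and \ref{T2}(i) is that the limiting constant gives an exact bound at finite distance. The reduction to the cubic oscillator is Masoero's \cite{Mas}. Integral identities along complex lines are a classical tool for anharmonic oscillators \cite{LMSW,Shin,GM}.

(ii) The part of $\CC\setminus\mathcal P$ lying outside the regions treated in \cite{CHT,AT} has infinite area. The results of those two papers are not used here. Theorem \ref{T1} does not replace the computation of the first pole in \cite{AT}: that pole has $u=v\approx3.71$, while the corner of $\mathcal P$ is at $u=v\approx3.61$.
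\end{Note}

\section{The tritronqu\'ee $y_t$ in the half-plane $\Im x>3$}\label{S2}

In this section and the next we write $x=\sigma+iv$ and work in $\Pi=\{x:v>3\}$, with principal branches. We first construct a small solution $h_0$ of \eqref{heq}. Theorem \ref{T3} will show that it corresponds to $y_t$.

\begin{Lemma}\label{Lh0}
Equation \eqref{heq} has a solution $h_0$, analytic in $\Pi$, such that $\sqrt x\,h_0$ is bounded, $h_0(-\bar x)=\overline{h_0(x)}$, and for every $v>3$
\begin{equation}\label{h0b}
|h_0|\le\frac{0.65}{v^4},\qquad \int_\RR|h_0|\,d\sigma\le\frac{1.3}{v^3},\qquad \int_0^\infty\Re h_0\,d\sigma=0 .
\end{equation}
\end{Lemma}

\begin{proof}
With $H=\sqrt x\,h$, equation \eqref{heq} reads
$$H''-H=R[H]:=\frac{\beta}{x^{7/2}}-\frac H{4x^2}+\frac{H^2}{2\sqrt x}.$$
It is satisfied by any fixed point of
$$\mathcal N[H](x)=-\frac12\int_\RR e^{-|\tau|}R[H](x+\tau)\,d\tau .$$
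Consider the functions analytic in $\Pi$ with
$$\|H\|:=\sup_\Pi v^{7/2}|H|\le0.65,\qquad \int_\RR|H|\,d\sigma\le1.3\,v^{-5/2}\quad(v>3).$$
By Fatou's lemma they form a complete metric space for $\|\cdot\|$. The kernel $\frac12e^{-|\tau|}$ has integral $1$. Moreover $|x|\ge v>3$ and $\int_\RR|x|^{-7/2}d\sigma\le v^{-1/2}\int_\RR|x|^{-3}d\sigma=2v^{-5/2}$. Hence $\mathcal N$ preserves the two conditions, because
$$\beta+\frac{0.65}{36}+\frac{0.65^2}{162}<0.65,\qquad 2\beta+1.3\Big(\frac1{36}+\frac{0.65}{162}\Big)<1.3 .$$
Its Lipschitz constant is at most $\frac1{36}+\frac{0.65}{81}<1$. Let $H$ be the fixed point and $h_0=H/\sqrt x$. The first two bounds in \eqref{h0b} follow.

The map $H(x)\mapsto i\overline{H(-\bar x)}$ preserves our space and commutes with $\mathcal N$. This gives $h_0(-\bar x)=\overline{h_0(x)}$, so $\Re h_0$ is even in $\sigma$. By Cauchy's theorem $\int_\RR h_0\,d\sigma$ does not depend on $v$. It tends to $0$ as $v\to\infty$, so it vanishes. The last assertion in \eqref{h0b} follows.
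\end{proof}

The function $h=h_0+K/\sqrt x$ solves \eqref{heq} if and only if
\begin{equation}\label{Keq}
K''=(1+q)K+\frac{K^2}{2\sqrt x},\qquad q=h_0-\frac1{4x^2}.
\end{equation}
To solve the linear part we use the averaging operator
$$\M f(x)=\int_0^\infty2e^{-2\tau}f(x+\tau)\,d\tau,\qquad (\M f)'=2(\M f-f).$$

\begin{Lemma}\label{Lm}
The equation $m=\frac12\M(m^2-q)$ has a solution analytic in $\Pi$ with
\begin{equation}\label{mb}
|m|\le\frac{0.163}{v^2},\qquad\int_\RR|m|\,d\sigma\le\frac{0.47}v,\qquad\int_0^\infty|m|\,d\sigma\le\frac{0.235}v .
\end{equation}
The function
\begin{equation}\label{Udef}
U(x)=e^{-x+\varphi(x)},\qquad\varphi(x)=-\int_0^\infty m(x+\tau)\,d\tau,
\end{equation}
is analytic in $\Pi$ and satisfies $U''=(1+q)U$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lh0}, $|q|$ is even in $\sigma$, and
$$|q|\le\Big(\frac14+\frac{0.65}9\Big)\frac1{v^{2}}<\frac{0.323}{v^2},\qquad
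\int_\RR|q|\,d\sigma\le\Big(\frac\pi4+\frac{1.3}9\Big)\frac1v<\frac{0.93}v .$$
On a horizontal line, $\M$ does not increase the supremum norm, the norm of $L^1(\RR)$, or that of $L^1(0,\infty)$. We have
$$\tfrac12\big(0.323+\tfrac19\,0.163^2\big)<0.163,\qquad\tfrac12\big(0.93+\tfrac19\,0.163\cdot0.47\big)<0.47 .$$
So the map $m\mapsto\frac12\M(m^2-q)$ preserves the three conditions \eqref{mb}. It is a contraction for the norm $\sup_\Pi v^2|m|$. Its fixed point satisfies $m'-2m+m^2=q$. By \eqref{mb} and Vitali's theorem $\varphi$ is analytic, and $\varphi'=m$. Thus $U''/U=(m-1)^2+m'=1+q$.
\end{proof}

\section{Analysis of the tronqu\'ees for $x\in\Omega$}\label{S3}

Let
$$\Omega=\{\sigma+iv:\ v>3,\ \sigma\ge-v\},\qquad\Omega_C=\{x\in\Omega:\ |C|e^{-\sigma}<12\sqrt v\}.$$
The substitution $K=Uw$ turns \eqref{Keq} into
\begin{equation}\label{weq}
(U^2w')'=\frac{U^3w^2}{2\sqrt x}.
\end{equation}
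This holds whenever $w=C+T[w^2]$, where
$$T[f](x)=\int_0^\infty\frac{dr}{U(x+r)^2}\int_r^\infty\frac{U(x+\tau)^3f(x+\tau)}{2\sqrt{x+\tau}}\,d\tau .$$
Expanding in powers of $C$ leads us to define
\begin{equation}\label{rec}
w_1=1,\qquad w_n=T\Big[\sum_{j=1}^{n-1}w_jw_{n-j}\Big]\quad(n\ge2),\qquad h_n=\frac{Uw_n}{\sqrt x}\quad(n\ge1).
\end{equation}

\begin{Theorem}\label{T3}
For all $n\ge1$ and $x\in\Omega$,
\begin{equation}\label{hn}
|h_n(x)|\le\frac n{12^{n-1}}\Big(\frac{e^{-\sigma}}{\sqrt v}\Big)^n .
\end{equation}
The tronqu\'ee with $C_+=C$ has no poles in $\Omega_C$, and is given there by
\begin{equation}\label{series}
h=h_0+\sum_{n\ge1}C^nh_n .
\end{equation}
\end{Theorem}

The proof depends on the following estimate for the kernel of $T$, which is established in \S\ref{S31} and \S\ref{S32}.

\begin{Lemma}\label{key}
If $v>3$ and $-v\le\rho\le\sigma$, then
\begin{equation}\label{keyeq}
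\frac{|U(\sigma+iv)|^3}{|U(\rho+iv)|^2\,|\sigma+iv|^{1/2}}\le\frac{e^{2\rho-3\sigma}}{\sqrt v}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
We claim that $|w_n|\le n\big(e^{-\sigma}/(12\sqrt v)\big)^{n-1}$ in $\Omega$. This is clear for $n=1$. For $n\ge2$ we use induction, Lemma \ref{key} and $\sum_{j=1}^{n-1}j(n-j)=(n^3-n)/6$:
$$|w_n|\le\frac{n^3-n}{6}\,\frac{(12\sqrt v)^{2-n}}{2\sqrt v}\int_\sigma^\infty e^{2\rho}\int_\rho^\infty e^{-(n+1)\tau}\,d\tau\,d\rho
=n\Big(\frac{e^{-\sigma}}{12\sqrt v}\Big)^{n-1}.$$
The case $\rho=\sigma$ of \eqref{keyeq} is $|U/\sqrt x|\le e^{-\sigma}/\sqrt v$, and \eqref{hn} follows. Consequently, for every $C$, the series $w=\sum C^nw_n$ converges locally uniformly in $\Omega_C$ and solves $w=C+T[w^2]$. So \eqref{series} is continuous in $\Omega_C$ and is an analytic solution of \eqref{heq} in its interior, which is connected.

Now let $h$ be any tronqu\'ee and put $K=\sqrt x\,(h-h_0)$. Fix $v>3$ and let $\sigma\to+\infty$. By \eqref{Keq}, $K''=(1+o(1))K$, and $K=o(\sqrt\sigma)$. By the Poincar\'e--Perron theorem, a nonzero solution of such an equation has $K'/K\to1$ or $K'/K\to-1$. Therefore $K,K'=O(e^{-3\sigma/4})$.

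For $w=K/U$ we then have $U^2w'=UK'-U'K\to0$. Integrating \eqref{weq} gives $w'=O(e^{-\sigma/2})$. Hence $w$ has a finite limit $C$, and $w=C+T[w^2]$. On bounded functions on the half-line $\sigma\ge\sigma_0$, the operator $T$ has norm $O(e^{-\sigma_0})$. So two bounded solutions of this equation agree for large $\sigma$. It follows that the meromorphic function $h$ agrees with \eqref{series} on a half-line, hence in the interior of $\Omega_C$. By continuity it has no poles in $\Omega_C$ and agrees with \eqref{series} there.

Finally, take $x=iv$ with $v\to\infty$. By \eqref{h0b}, \eqref{mb} and \eqref{hn}, $h=Cx^{-1/2}e^{-x}+O(1/v)$. Thus $C=C_+$.
\end{proof}

\subsection{Bounds on $\Re\varphi$}\label{S31}
Fix $v>3$ and put
$$F(\sigma)=8v^2\Re\varphi(\sigma+iv),\qquad f(\sigma)=v^2\Re\frac1x=\frac\sigma{1+\sigma^2/v^2}.$$

\begin{Lemma}\label{LF}
We have $F(0)\le-0.22$ and $|F'|\le1.304$ on $\RR$. Moreover,
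\begin{align}
F'(\sigma)&\le4/9&&(\sigma\in\RR),\label{F1}\\
F'(\sigma)&\le-0.615+\tfrac13\big(\sigma+\tfrac12\big)^2&&(\sigma\in\RR),\label{F2}\\
F'(\sigma)&\le2.71\,v^{-2}&&(-v\le\sigma\le0).\label{F3}
\end{align}
\end{Lemma}

\begin{proof}
Since $F'=8v^2\Re m$, the bound on $|F'|$ follows from \eqref{mb}. The equation for $m$ gives
\begin{equation}\label{Fp}
F'=-\M f'+4v^2\,\M\Re(m^2-h_0).
\end{equation}
As $F(+\infty)=0$, integration over $(0,\infty)$ yields
$$F(0)=\int_0^\infty2e^{-2\tau}\Big[-f(\tau)+4v^2\int_\tau^\infty\Re(h_0-m^2)\,d\sigma\Big]d\tau .$$
For $\tau\ge0$ we have $f(\tau)\ge\tau-\tau^3/9$. By \eqref{h0b},
$$\int_\tau^\infty\Re h_0\,d\sigma=-\int_0^\tau\Re h_0\,d\sigma\le0.65\,\tau v^{-4}.$$
By \eqref{mb}, $\int_0^\infty|m|^2d\sigma\le0.163\cdot0.235\,v^{-3}$. The first and third moments of $2e^{-2\tau}d\tau$ are $\frac12$ and $\frac34$. Hence
$$F(0)\le-\frac12+\frac1{12}+\frac{1.3}9+\frac43\cdot0.163\cdot0.235<-0.22 .$$

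The last term in \eqref{Fp} is at most $4(0.163^2+0.65)v^{-2}<2.71\,v^{-2}$. It remains to bound $\M f'$ from below. With $p=\sigma^2/v^2$,
$$f'=\frac{1-p}{(1+p)^2}\ge\max\Big\{-\frac18,\ 1-3p\Big\}.$$
The first lower bound gives \eqref{F1}, since $\frac18+\frac{2.71}9<\frac49$. The second gives
$$\M f'\ge1-\tfrac13\M(\sigma^2)=\tfrac{11}{12}-\tfrac13\big(\sigma+\tfrac12\big)^2,$$
and \eqref{F2} follows since $\frac{11}{12}-\frac{2.71}9>0.615$. If $-v\le\sigma\le0$, then $f(\sigma+\tau)\ge f(\sigma)$ for all $\tau\ge0$. So $\M f'=2(\M f-f)\ge0$ at $\sigma$, which proves \eqref{F3}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{S32}
For $\sigma\ge-v$ let
$$D(\sigma)=\max_{-v\le\rho\le\sigma}\big(F(\sigma)-F(\rho)\big),\qquad\Lambda(\sigma)=2v^2\log\Big(1+\frac{\sigma^2}{v^2}\Big).$$
Taking logarithms, we see that \eqref{keyeq} is equivalent to
\begin{equation}\label{goal}
F(\sigma)+2D(\sigma)\le\Lambda(\sigma)\qquad(\sigma\ge-v).
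\end{equation}
From $\log(1+p)\ge2p/(2+p)$, $p\ge0$, we get
\begin{equation}\label{Lam}
\Lambda(\sigma)\ge\frac{2\sigma^2}{1+\sigma^2/(2v^2)} .
\end{equation}

We first bound $D$. By \eqref{F3}, on any subinterval of $[-v,-\frac32]$ the function $F$ increases by at most $2.71(v-\frac32)v^{-2}\le2.71/6<0.452$. By \eqref{F2}, $F$ is decreasing on $[-\frac32,\frac12]$, and
$$F(-\tau)-F(-\tfrac32)\le-0.615\big(\tfrac32-\tau\big)+\tfrac19\qquad\big(\tfrac12\le\tau\le\tfrac32\big).$$
Therefore
\begin{equation}\label{Db}
D(-\tau)\le\begin{cases}0.452,&\frac32\le\tau\le v,\\[2pt] \max\{0,\ 0.615\,\tau-0.359\},&\frac12\le\tau\le\frac32 .\end{cases}
\end{equation}
In particular $D(-\frac12)=0$, and so $D=0$ on $[-\frac12,\frac12]$. Lemma \ref{LF} also gives
\begin{equation}\label{Fb}
F(-\tau)\le1.304\,\tau-0.22\qquad(\tau\ge0).
\end{equation}
We now verify \eqref{goal} on five intervals, using \eqref{Lam}--\eqref{Fb}.

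(a) Let $\sigma=-\tau$ with $\frac32\le\tau\le v$. Then $F+2D\le1.304\,\tau+0.684\le\frac43\tau^2\le\Lambda$.

(b) Let $\sigma=-\tau$ with $\frac12\le\tau\le\frac32$. Then $\Lambda\ge\frac{16}9\tau^2$ and
$$F+2D\le\max\{1.304\,\tau-0.22,\ \ 2.534\,\tau-0.938\}.$$
The first entry is below $\frac{16}9\tau^2$ at $\tau=\frac12$ and has smaller slope from there on. The second is below $\frac{16}9\tau^2$ for all $\tau$, because $2.534^2<4\cdot\frac{16}9\cdot0.938$.

(c) Let $\sigma=-\tau$ with $0\le\tau\le\frac12$. Then $F+2D\le1.304\,\tau-0.22\le1.95\,\tau^2\le\Lambda$, because $1.304^2<4\cdot1.95\cdot0.22$.

(d) Let $0\le\sigma\le2v$. If $\sigma\le\frac12$, then $F<0$ and $D=0$. If $\sigma\ge\frac12$, then by \eqref{F1} both $F$ and $D$ are at most $\frac49(\sigma-\frac12)$. Hence $F+2D\le\frac43(\sigma-\frac12)\le\frac23\sigma^2\le\Lambda$.

(e) Let $\sigma\ge2v$. By \eqref{mb},
$$F+2D\le\int_\sigma^\infty|F'|+2\int_{-\infty}^\sigma|F'|\le16\cdot0.47\,v<2v^2\log5\le\Lambda .$$
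This proves \eqref{goal} and Lemma \ref{key}. \qed

\section{The cubic oscillator at a pole}\label{S4}

It is convenient to rotate the pole sector of $y_t$ onto $|\arg t|<\pi/5$ by setting
\begin{equation}\label{gdef}
z=\omega^3t,\qquad g(t)=\omega\,y(\omega^3t),\qquad g''=6g^2+t .
\end{equation}
For $y=y_t$ we have $g\sim-\sqrt{-t/6}$ as $t\to\infty$ in $|\arg(-t)|<4\pi/5$. This property determines $g$ \cite{Kap}, so in that case $g(\bar t)=\overline{g(t)}$.

Consider the equation
\begin{equation}\label{osc}
\psi''=Q(\lambda)\psi,\qquad Q(\lambda)=\lambda^3+A\lambda+B .
\end{equation}
By \cite[Chapter 2]{Sib} it has a unique solution $\psi(\lambda;A,B)$ such that
\begin{equation}\label{sib}
\psi\sim\lambda^{-3/4}e^{-\theta},\qquad\psi'\sim-\lambda^{3/4}e^{-\theta},\qquad\theta=\tfrac25\lambda^{5/2}+A\lambda^{1/2},
\end{equation}
as $\lambda\to\infty$, uniformly in closed subsectors of $|\arg\lambda|<3\pi/5$. For $k\in\mathbb Z/5\mathbb Z$ put
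$$A_k=\omega^{3k}A,\qquad B_k=\omega^{2k}B,\qquad\psi_k(\lambda)=\psi(\omega^{-k}\lambda;A_k,B_k).$$
Then $\psi_k$ solves \eqref{osc} and decays in $|\arg\lambda-2k\pi/5|<\pi/5$. The substitution $\lambda\mapsto\omega^k\lambda$ replaces $(A,B)$ by $(A_k,B_k)$ and $\psi_j$ by $\psi_{j-k}$. Complex conjugation replaces $(A,B)$ by $(\bar A,\bar B)$ and $\psi_j$ by $\psi_{-j}$. We write $\psi_j\parallel\psi_k$ when the two solutions are proportional.

The next statement collects what we need from the isomonodromy theory.

\begin{Proposition}[Kapaev, Masoero]\label{KM}
Let $y$ be a tronqu\'ee, let $t_0$ be a pole of $g$, and put $A=2^{-1/5}t_0$. Then there is $B\in\CC$ such that
$$\psi_1\parallel\psi_3,\qquad\psi_0=a\psi_2+b\psi_3\quad\text{with}\quad|a|=1,\quad|b|=|C_-/S| .$$
If $y=y_t$, then also $\psi_2\parallel\psi_4$.
\end{Proposition}

\begin{proof}
We only have to match normalizations. Let $s_k$ be the Stokes multipliers of $g$. By \cite[Theorem 2]{Mas}, whose independent variable is $-t$, they are also the Stokes multipliers of $\Psi''=(4\lambda^3+2t_0\lambda+\mathrm{const})\Psi$ for a suitable constant. Scaling $\lambda$ by $4^{-1/5}$ gives \eqref{osc}, and the connection relations become
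$$\psi_{k-1}=a_k\psi_{k+1}+b_k\psi_k,\qquad|a_k|=1,\quad|b_k|=|s_k| .$$
In the variable $\omega t$, the tronqu\'ees are the family $s_0=0$ of \cite[\S2.1]{Kap}. By \cite[Theorem 2.2]{Kap} and \eqref{bout}, $|C_-|=|s_{-1}|\,|S|$ in that numbering. Passing to the variable $t$ shifts the indices by $2$ \cite[(2.16b)]{Kap}. Thus for $g$ we have $s_2=0$ and $|s_1|=|C_-/S|$. The relations with $k=1,2$ give the first assertion. For $y_t$ we have $s_2=s_3=0$ \cite[Theorem 1]{Mas}, which gives the second.
\end{proof}

\subsection{Preliminary Lemmas}

\begin{Lemma}\label{flux}
Let $\ve=\pm1$ and suppose that $\psi_k\parallel\psi_{k+2\ve}$.

(i) If $Q'(c)=0$ and $\ve\Im(\omega^{-k}c)>0$, then $\ve\Im\big(\omega^{2k}Q(c)\big)<0$.

(ii) For every $r>0$,
$$\ve\Im B_k<r^3-r\Re A_k+\frac{(\Im A_k)^2}{12r}.$$
\end{Lemma}

\begin{proof}
By rotation and conjugation we may take $k=0$ and $\ve=1$. Let $c$ be any point with $\Im c>0$, and put $\chi(\xi)=\psi_0(c+\xi)$ for $\xi\in\RR$. Then $\chi$ and $\chi'$ decay faster than exponentially as $\xi\to+\infty$. The same is true as $\xi\to-\infty$. Indeed, $\psi_0\parallel\psi_2$, and $\mu=\omega^{-2}(c+\xi)=e^{i\pi/5}(|\xi|-c)$ satisfies
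$$\Re\big(\tfrac25\mu^{5/2}+A_2\mu^{1/2}\big)=|\xi|^{3/2}\Im c+O(|\xi|^{1/2}).$$
Integrating $(\Im\bar\chi\chi')'=\Im Q(c+\xi)\,|\chi|^2$ gives
$$\int_\RR\Im Q(c+\xi)\,|\chi(\xi)|^2\,d\xi=0 .$$
So $\Im Q(c+\xi)$, a quadratic polynomial in $\xi$ with leading coefficient $3\Im c>0$, has a negative minimum.

If $Q'(c)=0$, this polynomial is $3\xi^2\Im c+\Im Q(c)$, which proves (i). For $c=ir$ it is $3r\xi^2+\xi\Im A-r^3+r\Re A+\Im B$, which proves (ii).
\end{proof}

\begin{Lemma}\label{energy}
If $\psi_{k-1}\parallel\psi_{k+1}$, then for every $r>0$
$$\Re B_k\ge\sqrt{3r}-r^3-r\Re A_k-\frac{(\Im A_k)^2}{12r}.$$
\end{Lemma}

\begin{proof}
We may take $k=0$. The function $\chi(\xi)=\psi_1(r+i\xi)$ and its derivative decay faster than exponentially at both ends of $\RR$, and $\chi''=-Q(r+i\xi)\chi$. Multiply by $\bar\chi$, integrate, and take real parts:
$$\int_\RR\Big(|\chi'|^2+3r\Big(\xi+\frac{\Im A}{6r}\Big)^2|\chi|^2\Big)d\xi=\Big(\Re B+r^3+r\Re A+\frac{(\Im A)^2}{12r}\Big)\int_\RR|\chi|^2d\xi .$$
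The left side is the quadratic form of a harmonic oscillator with lowest eigenvalue $\sqrt{3r}$. Hence it is at least $\sqrt{3r}\int_\RR|\chi|^2d\xi$.
\end{proof}

Let $c$ be a critical point of $Q$, so that $3c^2=-A$, and let $E=Q(c)$. Lemma \ref{flux}(i) with $(k,\ve)=(1,1),(3,-1),(2,1),(4,-1)$ gives the following implications. In each of them $E\ne0$, and arguments are taken modulo $2\pi$.
\begin{align}
\psi_1\parallel\psi_3,\quad\arg c\in(\tfrac{2\pi}5,\tfrac{7\pi}5)\quad&\Longrightarrow\quad\arg E\in(\tfrac\pi5,\tfrac{6\pi}5),\label{Ia}\\
\psi_1\parallel\psi_3,\quad\arg c\in(\tfrac{\pi}5,\tfrac{6\pi}5)\quad&\Longrightarrow\quad\arg E\in(-\tfrac{2\pi}5,\tfrac{3\pi}5),\label{Ib}\\
\psi_2\parallel\psi_4,\quad\arg c\in(\tfrac{4\pi}5,\tfrac{9\pi}5)\quad&\Longrightarrow\quad\arg E\in(-\tfrac{3\pi}5,\tfrac{2\pi}5),\label{Ic}\\
\psi_2\parallel\psi_4,\quad\arg c\in(\tfrac{3\pi}5,\tfrac{8\pi}5)\quad&\Longrightarrow\quad\arg E\in(\tfrac{4\pi}5,\tfrac{9\pi}5).\label{Id}
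\end{align}

\section{Analysis of $y_t$ in the Dubrovin sector and for $|x|\le3\sqrt2$}\label{S5}

In this section $y=y_t$, $t_0$ is a pole of $g$, and $A,B$ are as in Proposition \ref{KM}. Thus $\psi_1\parallel\psi_3$ and $\psi_2\parallel\psi_4$.

\begin{Proposition}\label{Psector}
The pole $t_0$ does not lie in the sector $\{t\ne0:|\arg(-t)|<4\pi/5\}$.
\end{Proposition}

\begin{proof}
If it did, the critical point $c=-\sqrt{-A/3}$ would have $\arg c\in(\frac{3\pi}5,\frac{7\pi}5)$. Then \eqref{Ia} and \eqref{Id} both apply and give $\arg E\in(\frac{4\pi}5,\frac{6\pi}5)$. At least one of \eqref{Ib} and \eqref{Ic} also applies and gives $|\arg E|<\frac{3\pi}5$, a contradiction.
\end{proof}

\begin{Proposition}\label{Pdisk}
At every pole of $y_t$ we have $|x|>3\sqrt2$.
\end{Proposition}

\begin{proof}
Write $A=\alpha_1+i\alpha_2$ with $\alpha_1,\alpha_2$ real. We average the inequalities of Lemma \ref{flux}(ii) for $(k,\ve)=(1,1)$ and $(-1,-1)$, with $r=\frac14$:
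$$\sin\tfrac\pi5\,\Re B<\tfrac1{64}+\tfrac14\alpha_1\cos\tfrac\pi5+\tfrac13\big(\alpha_1^2\sin^2\tfrac\pi5+\alpha_2^2\cos^2\tfrac\pi5\big).$$
We also average those of Lemma \ref{energy} for $k=\pm2$, with $r=\frac23$:
$$\cos\tfrac{2\pi}5\,\Re B\ge\sqrt2-\tfrac8{27}-\tfrac23\alpha_1\cos\tfrac{2\pi}5-\tfrac18\big(\alpha_1^2\sin^2\tfrac{2\pi}5+\alpha_2^2\cos^2\tfrac{2\pi}5\big).$$
These imply, respectively,
\begin{align*}
\Re B&<0.027+0.345\,|A|+0.196\,\alpha_1^2+0.372\,\alpha_2^2,\\
\Re B&>3.617-0.667\,|A|-0.366\,\alpha_1^2-0.039\,\alpha_2^2 .
\end{align*}
Hence $1.012\,|A|+0.562\,|A|^2>3.59$, which forces $|A|>1.77$. Since $|z|=2^{1/5}|A|$,
$$|x|^4=\frac{2\cdot24^5}{30^4}\,|A|^5>341>(3\sqrt2)^4 .\qedhere$$
\end{proof}

\section{The tronqu\'ees on the antistokes lines}\label{S6}

\begin{Proposition}\label{Pedge}
If a tronqu\'ee has a pole on the closed ray $e^{i\pi/5}[0,\infty)$, then $|C_-|>|S|$. If it has a pole on $e^{-3\pi i/5}[0,\infty)$, then $|C_+|>|S|$.
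\end{Proposition}

\begin{proof}
The symmetry $h(x)\mapsto\overline{h(\bar x)}$ exchanges the two rays and replaces $C_\pm$ by $\overline{C_\mp}$. So it suffices to treat the first ray. There $t_0\le0$, and hence $A\le0$ in Proposition \ref{KM}.

We claim that $\Im B>0$. If $A<0$, take $c=-\sqrt{-A/3}<0$. By \eqref{Ia} and \eqref{Ib}, $\arg E\in(\frac\pi5,\frac{3\pi}5)$, and $\Im B=\Im E>0$. If $A=0$, let $r\to0$ in Lemma \ref{flux}(ii) with $(k,\ve)=(1,1)$ and $(3,-1)$. This gives $\Im(\omega^2B)\le0\le\Im(\omega B)$. Lemma \ref{energy} with $k=2$ and $r=\frac23$ shows that $B\ne0$. So $\arg B\in[\frac\pi5,\frac{3\pi}5]$, and the claim holds in this case too.

For real $\lambda$ let $J=\Im(\overline{\psi_0}\,\psi_0')$. Then $J'=|\psi_0|^2\Im B$ and $J(+\infty)=0$, so $J$ is negative and increasing. Put $\lambda=-\xi$ and $\Theta=\frac25\xi^{5/2}+A\xi^{1/2}\in\RR$. As $\xi\to+\infty$, \eqref{sib} gives
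\begin{align*}
\psi_2&\sim e^{-3\pi i/20}\xi^{-3/4}e^{-i\Theta},&\psi_2'&\sim i\xi^{3/2}\psi_2,\\
\psi_3&\sim e^{3\pi i/20}\xi^{-3/4}e^{i\Theta},&\psi_3'&\sim-i\xi^{3/2}\psi_3 .
\end{align*}
With $\psi_0=a\psi_2+b\psi_3$ we obtain
$$0>J(-\infty)=|a|^2-|b|^2=1-|C_-/S|^2 .\qedhere$$
\end{proof}

\section{End of proof of Theorems \ref{T1} and \ref{T2}}\label{S7}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
For the upper sign, analyticity and the bound follow from Theorem \ref{T3}, from \eqref{h0b}, and from $\sum_{n\ge1}n12^{1-n}\eta^n=\eta/(1-\eta/12)^2$. For the lower sign we apply this to $\overline{h(\bar x)}$.

If $C_\pm\ne0$, then by \cite[Proposition 6]{CCH} and the same symmetry $h$ has poles
\begin{equation}\label{array}
x_n=\pm2\pi in+O(\log n),\qquad C_\pm x_n^{-1/2}e^{-x_n}\to12\qquad(n\to\infty).
\end{equation}
Since $|x_n|/|\Im x_n|\to1$, we have $\eta(x_n)\to12$.
\end{proof}

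\begin{proof}[Proof of Theorem \ref{T1}]
Let $z=\omega^3t_0$ be a pole of $y_t$. By Propositions \ref{Psector} and \ref{Pdisk}, $t_0\ne0$ and $|\arg t_0|\le\pi/5$. Taking $\arg z=\arg t_0-4\pi/5$, we have
$$u+iv=|x|\exp\big(i(\tfrac\pi4+\tfrac54\arg t_0)\big),\qquad u,v\ge0,\qquad u^2+v^2>18 .$$
The reflection $t\mapsto\bar t$ preserves the set of poles and exchanges $u$ and $v$. So we may assume $u\le v$. Then $v>3$ and $-3\pi/4\le\arg x\le-\pi/2$. Theorem \ref{T2}(i) with $C_-=S$ gives $|S|e^u\ge12\sqrt v$, that is,
$$e^{2u}\ge\frac{144}{|S|^2}\,v=120\pi v .$$
It follows that $v\ge u>1$ and $e^{2v}\ge e^{2u}\ge120\pi u$. Thus $z\in\mathcal P$.

Along the poles \eqref{array} with the lower sign we have $e^{2u}/v\to120\pi$. Along their reflections, $e^{2v}/u\to120\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The closed sector is disjoint from $\mathcal P$ by definition. On $\mathcal P$, the number $\mu=\min(u,v)$ satisfies $\mu\ge1$ and $e^{2\mu}/\mu\ge120\pi$. The function $e^{2\mu}/\mu$ increases on $[1,\infty)$ and is below $120\pi$ at $\mu=3.607$. Hence $|x|>3.607\sqrt2$ on $\mathcal P$, and $|z|=(30|x|)^{4/5}/24>2.33$.
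\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\mathcal L=\{C:|C|\le|S|,\ |C+S|\le|S|\}$. This set is convex and contains $0$. Write $y_C$ and $h_C$ for the tronqu\'ee with $C_+=C$, and let $C\in\mathcal L$. By Proposition \ref{Pedge}, $y_C$ has no poles on $\partial\Sigma$. By part (i), $h_C$ has no poles with $\Re x\ge0$ and $|\Im x|>3$, since $\eta<1$ there.

Next we exclude poles far out in the strip $|\Im x|\le3$. By Lemma \ref{Lh0} and Theorem \ref{T3}, $h_C\to0$ as $\Re x\to+\infty$ in $3<\Im x<5$, uniformly for $C\in\mathcal L$. By Cauchy's estimate the same holds for $h_C'$ on $\Im x=4$. As $\Re x\to+\infty$, equation \eqref{heq} tends to $h''=h+h^2/2$, which has the solution $0$. We apply continuous dependence on data and coefficients along the vertical segments from $\Im x=4$ to $\Im x=-4$. It shows that these segments carry no poles once $\Re x$ exceeds a constant independent of $C\in\mathcal L$.

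So there is $R$ such that, for all $C\in\mathcal L$, every pole of $y_C$ in $\Sigma$ lies strictly inside the contour $\Gamma=\partial(\Sigma\cap\{|z|\le R\})$. We take $R$ so large that $\Gamma$ contains the point corresponding to $x=4i$. By \eqref{series}, the Cauchy data of $y_C$ at that point are continuous in $C$. Since no $y_C$ has a pole on $\Gamma$, the restriction of $y_C$ to $\Gamma$ depends continuously on $C\in\mathcal L$.

The function $zy_C(z)$ has residue $1$ at each pole of $y_C$. The number of poles in $\Sigma$ is therefore
$$N(C)=\frac1{2\pi i}\oint_\Gamma z\,y_C(z)\,dz .$$
This is a continuous integer-valued function on $\mathcal L$, so it is constant. By Theorem \ref{T1}, $N(0)=0$.
\end{proof}

\section{Appendix: Values of intermediate constants}

The following values may help in checking the numerical inequalities above.

In Lemma \ref{Lh0} the two left sides are $0.6478\ldots$ and $1.2957\ldots$. In Lemma \ref{Lm} they are $0.16297\ldots$ and $0.4692\ldots$. In Lemma \ref{LF} the bound for $F(0)$ is $-0.2211\ldots$. The discriminant inequalities in \S\ref{S32} read $6.421\ldots<6.670\ldots$ and $1.7004\ldots<1.716$.

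In Proposition \ref{Pdisk} we used
$$\sin\tfrac\pi5=0.587785\ldots,\quad\cos\tfrac\pi5=0.809016\ldots,\quad\cos\tfrac{2\pi}5=0.309016\ldots,$$
$$1.012\cdot1.77+0.562\cdot1.77^2=3.551\ldots,\quad2\cdot24^5/30^4=19.6608,\quad1.77^5=17.372\ldots.$$

In Corollary \ref{C1} we used $e^{7.214}/3.607=376.5\ldots<120\pi=376.99\ldots$ and
$$(24\cdot2.33)^5<5.47\cdot10^8<(30\sqrt2\cdot3.607)^4 .$$

\begin{thebibliography}{99}

\bibitem{AT} A. Adali and S. Tanveer, {\em Rigorous analytical approximation of tritronqu\'ee solution to Painlev\'e-I and the first singularity}, J. Differential Equations 261 (2016); arXiv:1412.3782.

\bibitem{Co} O. Costin, {\em Correlation between pole location and asymptotic behavior for Painlev\'e I solutions}, Comm. Pure Appl. Math. 52 (1999); arXiv:math/9709223.

\bibitem{CC} O. Costin and R. D. Costin, {\em On the formation of singularities of solutions of nonlinear differential systems in antistokes directions}, Invent. Math. 145 (2001), 425--485.

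\bibitem{CCH} O. Costin, R. D. Costin and M. Huang, {\em Tronqu\'ee solutions of the Painlev\'e equation $\PI$}, Constr. Approx. 41 (2015). Numbering as in arXiv:1310.5330.

\bibitem{CHT} O. Costin, M. Huang and S. Tanveer, {\em Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$}, Duke Math. J. 163 (2014), 665--704.

\bibitem{DGK} B. Dubrovin, T. Grava and C. Klein, {\em On universality of critical behavior in the focusing nonlinear Schr\"odinger equation, elliptic umbilic catastrophe and the tritronqu\'ee solution to the Painlev\'e-I equation}, J. Nonlinear Sci. 19 (2009), 57--94.

\bibitem{GM} V. Grecchi and A. Martinez, {\em The spectrum of the cubic oscillator}, Comm. Math. Phys. 319 (2013); arXiv:1201.2797.

\bibitem{JK} N. Joshi and A. V. Kitaev, {\em On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation}, Stud. Appl. Math. 107 (2001), 253--291.

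\bibitem{Kap} A. A. Kapaev, {\em Quasi-linear Stokes phenomenon for the Painlev\'e first equation}, J. Phys. A 37 (2004), 11149--11167. Numbering as in arXiv:nlin/0404026.

\bibitem{LMSW} J. J. Loeffel, A. Martin, B. Simon and A. S. Wightman, {\em Pad\'e approximants and the anharmonic oscillator}, Phys. Lett. B 30 (1969), 656--658.

\bibitem{Mas} D. Masoero, {\em Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach}, J. Phys. A 43 (2010), 095201. Numbering as in arXiv:0909.5537.

\bibitem{Shin} K. C. Shin, {\em On the eigenproblems of PT-symmetric oscillators}, J. Math. Phys. 42 (2001), 2513--2530.

\bibitem{Sib} Y. Sibuya, {\em Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, Amsterdam, 1975.

\end{thebibliography}
\end{document}
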